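\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\head}[1]{\medskip\noindent{\bf #1 }\nopagebreak}
\newcommand{\bC}{\mathbb C}\newcommand{\bR}{\mathbb R}
\newcommand{\bQ}{\mathbb Q}\newcommand{\bP}{\mathbb P}
\newcommand{\bE}{\mathbb E}
\newcommand{\bM}{\mathbf M}\newcommand{\PP}{\mathbf P}
\newcommand{\cH}{\mathcal H}\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}\newcommand{\cY}{\mathcal Y}
\newcommand{\cX}{\mathcal X}\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}\newcommand{\cO}{\mathcal O}
\newcommand{\BM}{\overline{\mathcal M}}
\newcommand{\PW}{\mathbb P\widetilde{\mathcal H}}
\newcommand{\hyp}{\mathrm{hyp}}\newcommand{\odd}{\mathrm{odd}}
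\newcommand{\even}{\mathrm{even}}
\DeclareMathOperator{\Cone}{Cone}

\title{The WYSIWYG compactification up to homeomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen and Wright showed that the WYSIWYG compactification of a stratum of Abelian differentials has no complex structure making its defining quotient map holomorphic. We show that, for every component of a stratum of dimension at least eight, it is not even locally homeomorphic to a complex analytic space. In contrast, the compactification of $\cH(1,1)$ is homeomorphic to a projective variety, and genus two is the only genus $g\geq 2$ in which this happens for a stratum.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\head{The space.} Fix $g\geq 2$ and a multiset $\kappa$ of $n$ positive integers with sum $2g-2$. The stratum $\cH(\kappa)$ of Abelian differentials with zeros of these orders has dimension $2g+n-1$. Mark the zeros, without ordering them, and let $\overline{\cH}(\kappa)$ be the closure of the stratum in the Hodge bundle over $\BM_{g,n}$.

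Given a non-zero stable differential in this closure, separate the nodes, keep their preimages as marked points, and discard the components on which the differential vanishes. What remains is a possibly disconnected surface with at most simple poles. Identifying stable differentials that leave the same surface, up to scale, gives a quotient map
$$\pi\colon \bP\overline{\cH}(\kappa)\to\PW(\kappa)$$
onto a compact metrizable space. This is the projectivized What You See Is What You Get compactification \cite{MW,CW}. For a connected component $\cH$ of $\cH(\kappa)$, we write $\PW$ for the closure of $\bP\cH$.

\head{A topological obstruction.} Chen and Wright proved that for $\kappa\neq(2)$ there is no complex analytic structure on $\PW(\kappa)$, or on any $\PW$, \emph{for which $\pi$ is a morphism} \cite[Theorem 1.1]{CW}. Their proof applies a rigidity lemma to $\pi$, and so leaves open whether the space is a variety in some other way. Our main result removes the condition on $\pi$.

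\begin{thm}\label{T:main}
Suppose that $\dim\cH(\kappa)\geq 8$, that is, $g\geq4$, or $g=3$ and $n\geq3$. Then $\PW(\kappa)$ has a point no neighborhood of which is homeomorphic to a complex analytic space. The same holds for $\PW$, for every connected component $\cH$ of $\cH(\kappa)$.
\end{thm}

\head{Low genus.} The condition on $\pi$ cannot be removed in the whole range of the theorem of Chen and Wright.

\begin{thm}\label{T:two}
The space $\PW(1,1)$ is homeomorphic to a projective variety.
\end{thm}

For projective varieties we obtain a complete answer for strata.

\begin{thm}\label{T:proj}
The space $\PW(\kappa)$ is homeomorphic to a projective variety if and only if $g=2$. Moreover, if $g\geq3$ and $\cH$ is a connected component other than $\cH(4)^\odd$ and $\cH(2,2)^\odd$, then $\PW$ is not homeomorphic to a projective variety.
\end{thm}

Two questions remain. We do not decide whether the compactifications of $\cH(4)$, $\cH(2,2)$, $\cH(3,1)$ and their components are homeomorphic to non-projective analytic spaces. Nor do we decide projectivity for the two components excluded in Theorem \ref{T:proj}.

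\head{Method.} Some boundary loci can be recognized from the topology alone, for example as intersections of local branches. Such a locus is analytic for every analytic structure. In each case of Theorem \ref{T:main} we find one consisting of disconnected surfaces $Y\sqcup X$, and we let $X$ shrink. Either $X$ is a sphere with four half-infinite cylinders of equal circumference, and the link of the degeneration is $S^1\times S^2$; or $X$ is a torus with three marked points, and the link has a non-zero cup product in the middle degree. Neither can happen in an analytic space.

\head{Additional context.} That a shrinking component is the source of non-algebraicity is already the idea of \cite{CW}, and Proposition \ref{P:bridge} starts from the nodal curves used there. The results of Keel \cite{Keel} and Blanc--Furter \cite{BF} that \cite{CW} gives as analogues also concern a specified quotient map. The tangent space formula of \cite{CW} has been generalized in \cite{Ben,BDG}. As far as we know, their non-algebraicity theorem had not been strengthened; see the survey \cite{Doz}.

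The restrictions on links that we use are due to Neumann \cite{Neu}, Durfee--Hain \cite{DH} and Durfee--Saito \cite{DS}. Our local coordinates come from \cite{BCGGM}.

\section{The partial compactification}\label{S:comp}

Strata with marked points of order zero occur in the boundary, and we write $\cT_k=\cH(0^k)$ for tori with $k$ marked points. An \emph{automorphism} of a surface preserves the set of marked points and preserves the differential up to a scalar. If $\cY$ and $\cX$ are $\bC^*$-invariant families of surfaces, $[\cY\sqcup\cX]$ denotes the set of projective classes $[Y\sqcup X]$ with $Y\in\cY$ and $X\in\cX$.

When $\kappa$ is positive, the marked points of $\pi(X,\omega)$ are just the zeros of $\omega$ and the preimages of the nodes of the stable model of $X$. So $\pi$ factors through the Hodge bundle $\bE$ over $\BM_g$.

\head{Multi-scale differentials.} Let $\bM$ be the coarse space of the projectivized multi-scale compactification of a component $\cH$, with unordered marked points. It is compact and normal, and keeping only the top level defines a continuous surjection $\pi\colon\bM\to\PW$. We use the following facts from \cite{BCGGM}.

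At a vertical node with $k$ prongs, a twisted differential has orders $k-1$ and $-k-1$. A twisted differential satisfying the global residue condition can be smoothed, with any prong-matching. An orbifold chart has as coordinates the deformations of the levels, a smoothing parameter for each horizontal node, and a parameter $t_i$ for each passage between consecutive levels.

Let $\ell_i$ be the least common multiple of the prong numbers of the nodes crossing passage $i$. The smoothing parameter of a node with $k$ prongs is a unit times $\prod t_i^{\ell_i/k}$, taken over the passages that it crosses. If there are two levels, or three levels with $\ell_i=1$ at the upper passage, the twist group equals the simple twist group, so the local orbifold group comes only from automorphisms.

\head{Components.} By \cite{KZ}, hyperelliptic components exist only for $\kappa=(2g-2)$ and $(g-1,g-1)$. For $g\geq4$ there are two non-hyperelliptic components, distinguished by parity, if all entries of $\kappa$ are even, and there is one otherwise. The parity of $\cH(6)^\hyp$ is even. In genus three, $\cH(4)$ and $\cH(2,2)$ each have a hyperelliptic and an odd component, and the other strata are connected.

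\begin{lem}\label{L:parity}
Suppose that all entries of $\kappa$ are even, and consider the smoothing of a multi-scale differential without horizontal nodes.
\begin{enumerate}
\item If all prong numbers are odd, its parity is the sum of the parities of the irreducible components.
\item Turning the prong-matching by one step at a node with an even number of prongs changes its parity.
\end{enumerate}
\end{lem}

\begin{proof}
The parity is the Arf invariant of the quadratic form $q(\gamma)=\operatorname{ind}(\gamma)+1 \bmod 2$. The vanishing cycle $\alpha$ of a node with $k$ prongs has $q(\alpha)=k+1$. For (1), complete symplectic bases of the components by pairs whose first member is a sum of vanishing cycles. These pairs contribute zero. In (2), $q$ is replaced by $q+\langle\,\cdot\,,\alpha\rangle$, which changes the Arf invariant by $q(\alpha)=1$.
\end{proof}

\begin{ex}\label{E:hyp}
Let $\cP_j$ be the family of differentials $dx/y$ on curves $y^2=f(x)$ with $\deg f=j$, marked at infinity. It has dimension $j-1$. We have $\cP_3=\cT_1$, $\cP_4=\cT_2$ and $\cP_6=\cH(1,1)$, and the hyperelliptic components in genus $g$ are $\cP_{2g+1}$ and $\cP_{2g+2}$.

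Sending one root of $f$ to infinity shows that $[\cP_{k-1}]$ is a divisor in the compactification of $\cP_k$. So is $[\cP_j\sqcup\cP_{k-j}]$ for $j,k-j\geq3$. To see this, let the roots form two shrinking clusters, at rates for which the two parts of the surface have comparable size.
\end{ex}

\head{Loci.} A \emph{locus} is an irreducible locally closed subvariety $S$ of a projectivized stratum of possibly disconnected differentials with at most simple poles, contained in some $\PW$. We record three properties.

First, convergence in $\PW$ can be tested on the non-zero components alone, because the gluing maps are continuous and $\bP\overline{\cH}$ is compact. So the closure $\overline S$ does not depend on the ambient stratum.

Second, if $\dim_\bC S=d$, then $\overline S$ is the image of a $d$-dimensional subvariety of $\bM$, and $\pi$ is algebraic on each boundary stratum of $\bM$. After removing a proper subvariety, which we always do, $S$ is therefore a connected $2d$-manifold, open in $\overline S$, and $\overline S\setminus S$ has topological dimension at most $2d-2$.

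Third, a surface $y$ close to $x$ in $\PW$ contains an almost isometric \emph{copy} of a large compact subset of $x$ minus its marked points. Indeed, a lift of $y$ to $\bM$ is obtained from a lift of $x$ by deforming and opening nodes. The copy consists essentially of the points of $y$ whose injectivity radius is not small and whose distance to the marked points is not large. So it is independent of the lift, up to small isotopies and automorphisms of $x$.

\section{Complex analytic spaces}\label{S:analytic}

\begin{defn}
An \emph{analytic structure} on a topological space is any structure of reduced complex space inducing its topology. A space $Z$ is \emph{locally analytic} if it is covered by open sets that admit analytic structures. A closed subset $Z'\subset Z$ is \emph{visible} if $Z'\cap U$ is an analytic subset of $U$ for every open $U\subset Z$ and every analytic structure on $U$.
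\end{defn}

Visibility is transitive, and a visible subset of a locally analytic space is locally analytic. We call a locus visible if its closure is. We will use repeatedly that a closed set of codimension at least two cannot disconnect a connected manifold.

\begin{lem}\label{L:component}
Let $S\subset Z$ be a locus of dimension $d$, and let $U\subset Z$ be open with an analytic structure. If $S\cap U$ lies in an analytic subset $A$ of dimension at most $d$, then $\overline S\cap U$ is a union of irreducible components of $A$.
\end{lem}

\begin{proof}
For each $d$-dimensional component $A_i$ of $A$, the set
$$A_i^\circ=(A_i\cap A_{\rm reg})\setminus(\overline S\setminus S)$$
is a connected $2d$-manifold, dense in $A_i$. Its intersection with $S$ is closed in it, and is open by invariance of domain. So $A_i^\circ$ is contained in $S$ or disjoint from $S$. The part of $S\cap U$ outside all the $A_i^\circ$ has dimension at most $2d-2$, so it is nowhere dense in $S$.
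\end{proof}

In particular each $\PW$ is visible in $\PW(\kappa)$, so it suffices to prove Theorem \ref{T:main} for components.

\head{Branches.} Let $Z$ be the closure of a locus of dimension $m$. Consider a continuous map $f\colon M\to Z$ from a normal analytic space of pure dimension $m$. Suppose that $f$ is injective outside a nowhere dense analytic set $M_0\supset M_{\rm sing}$ whose image has topological dimension at most $2m-2$. The main example is $\pi\colon\bM\to\PW$.

Let $F$ be a compact connected set that is open in a fiber $f^{-1}(x)$. After shrinking $M$ to a neighborhood of $F$, we may assume that $f$ is a proper map to a small open neighborhood $V$ of $x$ and that $f^{-1}(x)=F$. We call $f(M)$ a \emph{branch} of $Z$ at $x$. The space $\widehat M$ obtained by collapsing each connected component of each fiber of $f$ is the \emph{normalized branch}.

\begin{lem}\label{L:normal}
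For any analytic structure on $V$, the space $\widehat M$ is homeomorphic over $V$ to an open and closed subset of the normalization $\nu\colon V^\nu\to V$.
\end{lem}

\begin{proof}
The analytic space $V$ has pure dimension $m$, since it has a dense open subset that is a $2m$-manifold. The closed set $K=f(M_0)\cup V_{\rm sing}$ has dimension at most $2m-2$. Each of $f^{-1}(K)$ and $\nu^{-1}(K)$ is the union of a nowhere dense analytic set and a closed set of codimension at least two in the complementary manifold. By normality, these sets are nowhere dense and do not disconnect any connected open set.

Over $V\setminus K$, the map $f$ is a proper injection of $2m$-manifolds, so it is a homeomorphism onto an open and closed subset $\Omega$. Let $N$ be the union of the connected components of $V^\nu$ meeting $\nu^{-1}(\Omega)$. For every open $V'\subset V$, the components of $f^{-1}(V')$, of $\Omega\cap V'$ and of $\nu^{-1}(V')\cap N$ correspond bijectively. Letting $V'$ shrink to a point and using properness identifies $\widehat M$ with $N$. The components just considered give bases for the two topologies.
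\end{proof}

\begin{prop}\label{P:visible}
A locus $S\subset Z$ of dimension $d$ is visible if, for a dense set of $x\in S$, one of the following holds.
\begin{enumerate}
\item[(a)] Two branches at $x$ have an intersection of topological dimension at most $2d$.
\item[(b)] Some normalized branch at $x$ is not a topological manifold at the point over $x$, and its set of non-manifold points has dimension at most $2d$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $U\subset Z$ have an analytic structure. The fiber product $U^\nu\times_UU^\nu$ is an analytic space, finite over $U$. So is the set of points where $U^\nu$ is not a topological manifold: by local triviality of Whitney stratifications, it is a closed union of strata.

Let $A\subset U$ be the union of the images of the irreducible components of dimension at most $d$ of these two spaces. Then $A$ is analytic of dimension at most $d$. By Lemma \ref{L:normal}, it contains every $x\in U$ satisfying (a) or (b). Hence it contains $S\cap U$, and Lemma \ref{L:component} applies.
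\end{proof}

For example, by (a), a divisor in $\PW$ is visible if its generic point has at least two preimages in $\bM$.

\begin{prop}\label{P:cone}
Let $L$ be either $S^1\times S^2$, or a compact connected seven-dimensional orbifold which is a rational homology manifold and has a class $\alpha\in H^2(L;\bQ)$ with $\alpha^2\neq0$. Then no open subset of $\bR^{2d}\times\Cone(L)$ meeting the axis $\bR^{2d}\times\{o\}$ has an analytic structure, where $o$ is the vertex.
\end{prop}

\begin{proof}
Suppose that $V$ is such an open set with an analytic structure, and choose a Whitney stratification. Since $H^2(L;\bQ)\neq0$, the axis is exactly where $V$ fails to be a rational homology manifold. It is therefore a union of strata. Near a point $x$ of a $d$-dimensional stratum in the axis, $V$ is homeomorphic to $\bC^d\times N$, with the axis corresponding to $\bC^d\times\{0\}$. Here $(N,0)$ is an analytic germ of pure dimension two or four, and $N\setminus\{0\}$ is a rational homology manifold.

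Let $L'$ be the link of $N$. The two product structures give two cofinal systems of neighborhoods of $x$. Removing the axis and interleaving these systems shows that $L'$ is homotopy equivalent to $L$. Thus $N\setminus\{0\}$ is connected and locally irreducible, so $N$ is irreducible and homeomorphic to its normalization.

The link of a normal surface singularity is an irreducible oriented $3$-manifold \cite[Theorem 1]{Neu}, so its $\pi_2$ vanishes by the sphere theorem. This excludes $S^1\times S^2$.

In the other case we may take $N$ to be algebraic, since every analytic germ is homeomorphic to an algebraic one \cite{Mos}. If an irreducible variety of dimension $e$ is a rational homology manifold away from a point with link $L'$, then the cup product
$$H^i(L';\bQ)\times H^j(L';\bQ)\to H^{i+j}(L';\bQ)$$
vanishes for $i,j<e\leq i+j$ \cite{DS}. Taking $i=j=2$ and $e=4$ gives a contradiction.
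\end{proof}

\section{A cautionary example: genus two}\label{S:two}

Let $\PP$ be the coarse space of the bundle of lines in $\bE\to\BM_2$. It maps onto $\PW(1,1)$. We first find the fibers of this map.

Let $\Sigma\subset\PP$ be the set where the curve is a union $E_1\cup E_2$ of two curves of arithmetic genus one and the differential vanishes on $E_2$. Thus $\Sigma\cong\BM_{1,1}\times\BM_{1,1}$, and the first factor carries the differential.

Let $\Gamma\subset\PP$ be the set where two nodes have non-zero residues that agree up to sign. It is disjoint from $\Sigma$. There is only one such pair of nodes at each point of $\Gamma$, and their two residues are linear coordinates on the fiber of $\bE$. In an orbifold chart, $\Gamma$ is thus defined by the persistence of two nodes and one linear equation on the differential. So $\Gamma$ is a smooth closed curve in $\PP$.

A differential on $\bP^1$ with four simple poles of residues $r,r,-r,-r$ is $r\,d\log R$ for a rational function $R$ of degree two. Putting the critical points of $R$ at $0$ and $\infty$, we can write it as
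$$r\,d\log\frac{z^2-1}{z^2-u^2},\qquad u\neq0,\pm1.$$
Let $\cW$ be this two-dimensional family. The poles can be paired in two ways: gluing $+$ is $1\sim u$, $-1\sim-u$, and gluing $-$ is $1\sim-u$, $-1\sim u$. For generic $u$ the non-trivial automorphisms are
$$\tau(z)=-z,\qquad \iota_\pm(z)=\pm u/z.$$
Each preserves both gluings. The map $\tau$ preserves the differential, and $\iota_\pm$ is the hyperelliptic involution for gluing $\pm$.

The function $s=u+1/u$, with gluing $+$, identifies $\Gamma$ with $\bP^1$. Changing the gluing replaces $s$ by $-s$. The points $s=\pm2$ are the two ways to assemble two infinite cylinders of equal circumference, each with a marked point. The point $s=\infty$ consists of two spheres with residues $\pm(1,1,-2)$.

\begin{lem}\label{L:fibers}
The non-trivial fibers of $\PP\to\PW(1,1)$ are the curves $\{E_1\}\times\BM_{1,1}\subset\Sigma$ and the pairs $\{s,-s\}\subset\Gamma$.
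\end{lem}

\begin{proof}
A surface in $\PW(1,1)$ has at most two marked points of order zero. If it has exactly one, its preimages lie in $\Sigma$, and only $E_2$ is forgotten. Otherwise there is no component with zero differential, and the two marked points of order zero, if present, are glued to each other. It remains to pair poles with opposite residues. This can be done in only one way, except on $\Gamma$.
\end{proof}

The cohomology $H^2(\PP;\bQ)$ has as a basis the Hodge class $\lambda$, the boundary class $\delta_1$, and $\eta=c_1(\cO(1))$. Put
$$\mu=\lambda+\delta_1,\qquad \theta=\lambda+\eta=c_1(\bE/\cO(-1)).$$
If $\lambda_1,\lambda_2$ are the Hodge classes of the factors of $\Sigma$, then on $\Sigma$ we have
$$\lambda=-\delta_1=\lambda_1+\lambda_2,\qquad \eta=-\lambda_1,\qquad \mu=0,\qquad\theta=\lambda_2.$$
On $\BM_2$, the class $\mu$ vanishes on all curves in $\Delta_1$, and it is positive on every other curve. Indeed, $\lambda$ and $\delta_1$ are non-negative on such a curve, and they cannot both vanish because they span $H^2(\BM_2;\bQ)$.

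\begin{proof}[Proof of Theorem \ref{T:two}]
We first apply a homeomorphism that exchanges the two rulings of $\Sigma$. Choose a continuous Hermitian metric on the orbifold bundle $\bE$ for which, along $\Delta_1$, the differentials on $E_1$ are orthogonal to those on $E_2$. Such a metric exists in each chart, can be averaged over automorphisms, and can be glued by a partition of unity. Sending a line to its orthogonal complement defines an involutive homeomorphism $a$ of $\PP$.

On $\Sigma$ we have $a(E_1,E_2)=(E_2,E_1)$. At a generic point of $\Gamma$, the automorphism $\tau$ exchanges the two nodes. Its eigenlines in $\bE$ are the two lines where the residues agree up to sign, and they are orthogonal, so $a$ exchanges them. Hence $a$ restricts to a holomorphic automorphism of $\Gamma$.

By Lemma \ref{L:fibers}, $\PW(1,1)$ is therefore homeomorphic to the quotient of $\PP$ obtained by collapsing the curves $\BM_{1,1}\times\{E_2\}$ and identifying the fibers of a degree two morphism $q\colon\Gamma\to\bP^1$. We show that this quotient is projective.

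The classes $\mu$ and $\theta$ are independent and nef, the latter because $\bE$ is nef \cite{Fuj}. Since the Picard number is three, the face $\mu=\theta=0$ of the closed cone of curves is the ray spanned by $\BM_{1,1}\times\{E_2\}$.

Let $C$ be any irreducible curve in this ray. Since $\theta$ is positive on the fibers of $\PP\to\BM_2$, the curve $C$ maps onto a curve, which lies in $\Delta_1$ because $\mu\cdot C=0$. On a finite cover of $C$, the bundle $\bE$ is then a sum of two line bundles of non-negative degree, one of which has positive degree. That summand maps to zero in the degree zero quotient $\bE/\cO(-1)$, so it equals $\cO(-1)$. The other summand then has degree zero. Thus $C=\BM_{1,1}\times\{E_2\}$ for some $E_2$.

The standard formulas $K_{\BM_2}=13\lambda-2\delta_0-2\delta_1$ and $10\lambda=\delta_0+2\delta_1$ show that the orbifold canonical class of $\PP$ is
$$-2\eta-8\lambda+2\delta_1.$$
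On $\Sigma$ this is $-8\lambda_1-10\lambda_2$, so it is negative on our ray. The coarse space $\PP$ with its branch divisor is a projective klt pair. The contraction theorem \cite[Theorem 3.7]{KM} gives a morphism with connected fibers $\PP\to\PP'$, onto a normal projective variety, that contracts exactly the curves in the ray. It is an isomorphism near $\Gamma$.

Finally, the pushout $\PP''$ of $\PP'$ along $q$ exists as a complete variety, and $\PP'\to\PP''$ is finite \cite[Th\'eor\`eme 5.4]{Fer}. The square of an ample line bundle on $\PP'$ has even degree on $\Gamma$, so its restriction is a pullback under $q$. It therefore descends to $\PP''$ \cite[Th\'eor\`eme 2.2]{Fer}, where it is ample because its pullback under a finite surjection is ample. The projective variety $\PP''$ is the required quotient.
\end{proof}

\section{Shrinking components}\label{S:shrink}

We now describe the two kinds of forbidden loci, and then give four situations in which one of them is visible.

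\begin{prop}\label{P:bad}
Let $\cY$ be an irreducible $\bC^*$-invariant family of non-empty surfaces, and let $\cX$ be $\cW$ or $\cT_3$. Then the closure of a locus $[\cY\sqcup\cX]$ is not locally analytic.
\end{prop}

\begin{proof}
For $\cX=\cW$, let $\widehat\cX=\bC\times\bP^1$, with coordinates $(r^2,s^2)$ and zero section $r=0$. For $\cX=\cT_3$, let $\widehat\cX$ be the coarse space of the Hodge line bundle over Hassett's space of genus one curves with three unordered points of small weight \cite{Has}. These curves have no rational tails, so a non-zero differential is non-zero on every component. In both cases, the complement of the zero section maps finitely and generically injectively onto the non-zero surfaces in the closure of $\cX$.

Let $[Y_0]$ be a generic point of $[\cY]$, let $G\subset\bC^*$ be the finite stabilizer of $Y_0$, and lift a neighborhood of $[Y_0]$ in $[\cY]$ to a polydisc $\Delta^d\subset\cY$. Near the zero section, the map
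$$\Delta^d\times\widehat\cX/G\to\overline{[\cY\sqcup\cX]},\qquad (Y,X)\mapsto[Y\sqcup X],$$
is generically injective, since $X$ can be recognized as the small part. It defines a branch at $[Y_0]$. Its only positive-dimensional fibers are the copies of the zero section. So the normalized branch is a neighborhood of a point of the axis in $\bR^{2d}\times\Cone(L)$, where $L$ is the unit circle bundle of $\widehat\cX/G$.

For $\cW$ we get $L=S^1\times S^2$. For $\cT_3$, the space $L$ is a connected oriented seven-dimensional orbifold. Let $\alpha$ be the pullback to $L$ of an ample class on Hassett's space. Fixing a torus $(E,\omega)$ and moving two of the three points gives a map $E\times E\to L$, whose composition with the projection to Hassett's space is finite. So $\alpha^2\neq0$. Lemma \ref{L:normal} and Proposition \ref{P:cone} finish the proof.
\end{proof}

\subsection{A component of genus two}

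Let $\cB\subset\cH(1,1)$ be the irreducible three-dimensional family of surfaces with a translation involution, that is, of double covers of tori branched at two points. At either gluing of a surface in $\cW$, its closure is the fixed set of $\tau$ in a chart of $\bE$. In this subsection, $\cY$ is either a component of a stratum of connected holomorphic differentials, or is absent.

\begin{lem}\label{L:W}
The locus $[\cY\sqcup\cW]$ is visible in the closure of $[\cY\sqcup\cH(1,1)]$, and in the closure of $[\cY\sqcup\cB]$.
\end{lem}

\begin{proof}
In either space, the two gluings give two branches at a generic point $x$ of $[\cY\sqcup\cW]$. Let $y$ lie in both. In $y$, each of the four cylinders of the copy of $x$ either remains infinite, or is joined to its partner under the gluing. The two gluings have no pair in common and are preserved by all automorphisms of $x$. So all four cylinders remain infinite. Their residues are opposite under both pairings, so $y\in[\cY\sqcup\cW]$. Apply Proposition \ref{P:visible}(a).
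\end{proof}

\begin{prop}\label{P:divisor}
Suppose that $[\cY\sqcup\cH(1,1)]$ is a divisor in $\PW$. If $\cY$ is absent, suppose also that $\cH$ is $\cH(4)^\hyp$ or $\cH(1,1,0)$. Then $[\cY\sqcup\cW]$ is visible in $\PW$.
\end{prop}

\begin{proof}
Let $x=[Y\sqcup X]$ be a generic point of $[\cY\sqcup\cW]$. The only possible non-trivial automorphism of $Y$ is a hyperelliptic involution. So the automorphism group $G$ of $x$ is $\{1,\tau\}$ or $\{1,\tau,\iota_+,\iota_-\}$. Here $\tau$ is the identity on $Y$, and $\iota_\pm$ act on $Y$ by its hyperelliptic involution.

The divisors of $\bM$ that dominate $[\cY\sqcup\cH(1,1)]$ have two levels, no horizontal nodes, and a lower level that is rigid up to scale. A \emph{lower datum} consists of such a lower level, its attachment to the marked points of $x$, and a class of prong-matchings. The group $G$ acts on the finite set of lower data.

Let $E_\pm$ be the set of lower data $e$ which, together with gluing $\pm$ of $X$, define a point $x_\pm(e)$ of $\bM$. Both sets are $G$-invariant. Both are non-empty, since both gluings are limits of surfaces in $\cH(1,1)$. The map $\pi$ is finite near each $x_\pm(e)$.

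\emph{Case 1: some $e_+\in E_+$ and $e_-\in E_-$ lie in different $G$-orbits.} Let $y$ lie in the branches defined by both $x_+(e_+)$ and $x_-(e_-)$. As in Lemma \ref{L:W}, the four cylinders remain infinite in $y$ and have equal circumferences.

Suppose that the lower level is smoothed in both lifts of $y$. In the multi-scale compactification of differentials with four simple poles, $y$ is then close to both $(x,e_+)$ and $(x,e_-)$. These points are distinct, so this is impossible for $y$ near $x$. Hence $y\in[\cY\sqcup\cW]$, and Proposition \ref{P:visible}(a) applies.

If Case 1 fails, then $E_+=E_-$ is a single $G$-orbit. Fix $e$ in it.

\emph{Case 2: $\tau e\neq e$.} A generic point of $[\cY\sqcup\cH(1,1)]$ near gluing $\pm$ has no non-trivial automorphism other than possibly $\iota_\pm$. Since $\iota_-=\iota_+\tau$, we cannot have both $\iota_+e=\tau e$ and $\iota_-e=\tau e$. So near at least one gluing, $e$ and $\tau e$ give two different preimages in $\bM$. The divisor $[\cY\sqcup\cH(1,1)]$ is therefore visible, and Lemma \ref{L:W} applies.

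\emph{Case 3: $\tau e=e$.} A chart at $x_\pm(e)$ consists of the deformations of the top level and the level parameter $t$. Divide by the automorphisms that act trivially on the top level; this only replaces $t$ by a power.

We claim that $\tau$ acts on $t$ by $-1$. Otherwise $\tau$ would extend to a translation automorphism of some nearby smooth surfaces. If $\cY$ is present, this automorphism is the identity on the copy of $Y$, and hence everywhere. In $\cH(4)$ its order divides $5$, and in $\cH(1,1,0)$ it fixes a regular point. Each of these contradicts its being close to $\tau$.

The stabilizer of $e$ is $\{1,\tau\}$ or has order four. In the second case one of $\iota_+,\iota_-$ fixes $t$, and so acts trivially on the chart at the corresponding gluing. In both cases there is thus a gluing at which $\bM$ is the quotient of the chart by $\tau$ alone.

The fixed set of $\tau$ in this chart is given by $t=0$ and the codimension two condition defining $\cB$. At a generic point of the corresponding subvariety of $\bM$, the transverse singularity is $\bC^3/\pm1$. By Proposition \ref{P:visible}(b), $[\cY\sqcup\cB]$ is visible, and Lemma \ref{L:W} applies again.
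\end{proof}

\begin{prop}\label{P:principal}
If $g\geq3$ and $\cY=\cH(1^{2g-6},0)$, then $[\cY\sqcup\cW]$ is visible in $\PW(1^{2g-2})$.
\end{prop}

\begin{proof}
The projectivized Hodge bundle over $\BM_g$ maps onto $\PW(1^{2g-2})$. The map is generically injective, and is finite where the differential is non-zero on every component.

Take generic $Y\in\cY$ and $X\in\cB$, and glue the marked point of order zero on $Y$ to a zero of $X$. The hyperelliptic involution of $X$ moves the node, so the only non-trivial automorphism is the translation involution $\tau$ of $X$. It acts by $-1$ on the smoothing parameter, on the position of the node on $X$, and on the two directions normal to $\cB$. Its fixed set is $[\cY\sqcup\cB]$. The transverse singularity is $\bC^4/\pm1$, so Proposition \ref{P:visible}(b) and Lemma \ref{L:W} apply.
\end{proof}

\subsection{A torus with three marked points}

\begin{prop}\label{P:bridge}
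Let $\cH$ be a non-hyperelliptic component of dimension at least eight with a zero of order two. Then some locus $[\cY\sqcup\cT_3]$ is visible in $\PW$, where $\cY$ is a family of non-empty surfaces.
\end{prop}

\begin{proof}
Call a point of $\bM$ \emph{bridged} if its curve is $T\cup B\cup R$, where:
\begin{itemize}
\item $T\in\cT_3$ is a top level component, with nodes $p_1,p_2,p_3$;
\item $B$ is a rational component of type $(2,-2,-2)$, attached at $p_1$ and $p_2$;
\item $R$ is connected, is attached only at $p_3$, and contains a top level component.
\end{itemize}
The residues of the differential on $B$ are non-zero.

We first show that bridged points exist. Write $\kappa=(2,\kappa')$. As in \cite{CW}, take $R=C\cup E$, where $E$ is a top level torus and $C$ carries a differential of type $(\kappa',-2,-2)$ with zero residues, joined to $T$ and $E$ at its poles. If $g=3$, use $d(z+1/z)$ on $\bP^1$. In genus one, type $(4,-2,-2)$ with zero residues is realized with even and odd parity, respectively, by
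$$\frac{dz}{(\wp(z)-e_1)(\wp(z)-e_2)}\qquad\text{and}\qquad\frac{dz}{(\wp(z)-\wp(v))^2},$$
where $e_1,e_2$ are values of $\wp$ at distinct non-zero $2$-torsion points, and $\wp''(v)=0\neq\wp'(v)$.

For $g\geq4$, bubble $g-4$ handles at the zero and then break it up into $\kappa'$ \cite[Section 4.2]{KZ}. These surgeries are local, so the residues remain zero. Bubbling with a fixed angle changes the parity by a fixed amount, and breaking into zeros of even order preserves it. By Lemma \ref{L:parity}(1), we reach both parities when $\kappa$ is even. The smoothings are not hyperelliptic, since a generic $T$ has no non-trivial automorphism.

A bridged point maps to some $[Y\sqcup T]$. The surfaces $Y$ that occur form a constructible $\bC^*$-invariant set. This set does not depend on $T$ or on the labeling of its points, because the global residue condition does not involve the top level differentials and the labeled version of $\cT_3$ is connected. Let $\cY$ be an irreducible family of maximal dimension in this set.

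A generic $x=[Y\sqcup T]$ in $[\cY\sqcup\cT_3]$ has a bridged lift in which $R$ is attached at $p_3$, and another in which $R$ is attached at $p_1$. Being bridged with a given labeling persists along a connected component of $\pi^{-1}(x)$. We thus obtain branches $Z_3$ and $Z_1$ at $x$.

Let $y\in Z_1\cap Z_3$ be close to $x$. Automorphisms of $x$ fix $T$ pointwise, so $y$ contains well-defined loops $c_i$ around the points $p_i$. In the lift of $y$ to $Z_1$, the loop $c_1$ is separating, so its period is zero. In the lift to $Z_3$, the differential on the part coming from $B$ is a multiple of a small perturbation of the differential on $B$. Since $B$ has non-zero residue at $p_1$, this multiple is zero. So the nodes $p_1$ and $p_2$ are not opened in $y$. By symmetry, neither are $p_2$ and $p_3$.

The copy of $T$ therefore lies on a component of $y$ belonging to $\cT_3$, and the lift of $y$ to $Z_3$ is bridged. By the choice of $\cY$, the dimension of $Z_1\cap Z_3$ is at most that of $[\cY\sqcup\cT_3]$. Apply Proposition \ref{P:visible}(a).
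\end{proof}

\begin{prop}\label{P:six}
For $\cH=\cH(6)^\even$, the locus $[\cT_1\sqcup\cT_3]$ is visible in $\PW$.
\end{prop}

\begin{proof}
Take generic $E\in\cT_1$ and $T\in\cT_3$ on the top level. On the lower level take
$$\frac{z^6\,dz}{(z-u_1)^2(z-u_2)^2(z-u_3)^2},\qquad u_1+u_2+u_3=0,$$
with $E$ attached at $\infty$ and $T$ at the $u_i$. The linear equation says that the residue at $\infty$ vanishes, which is the global residue condition. The smoothings are even by Lemma \ref{L:parity}(1), and they are not hyperelliptic. We obtain a divisor $D\subset\bM$, which fibers over $[\cT_1\sqcup\cT_3]$ with generic fiber the projective line $F$ of the $u_i$.

At the points $u_i=u_j$ and $u_i=0$ of $F$, the lower level splits into two levels. Smoothing the upper passage at these points gives divisors with rigid lower level. So $\pi$ is finite near $F$ outside $D$. There are no automorphisms along $F$, and all nodes on the top level have one prong. Hence $\bM$ is smooth along $F$.

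The smoothing parameter of the node on $E$ is a section of the tensor product of the two tangent lines at that node. This line bundle has degree $-1$ on $F$. The section vanishes to order one along $D$.

When $u_i=u_j$, a component of type $(2,-2,-2)$ appears on the middle level, joined to the lowest level by a node with three prongs. There the node on $E$ crosses both passages, so the section also vanishes to order three along the second divisor through this point. When $u_i=0$, the node on $E$ crosses only the upper passage. Hence $D\cdot F+9=-1$, that is, $D\cdot F=-10$.

Collapsing the fibers of $D$ in a tubular neighborhood shows that the normalized branch is $\bR^{10}\times\Cone(L)$, where $L$ is a lens space with first homology of order ten. It fails to be a manifold exactly along the axis. Apply Proposition \ref{P:visible}(b).
\end{proof}

\section{Proof of Theorem \ref{T:main}}

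Let $\cH$ be a component of dimension at least eight. By Proposition \ref{P:bad}, it suffices to find a visible locus $[\cY\sqcup\cW]$ or $[\cY\sqcup\cT_3]$ with $\cY$ present.

If $\cH$ is hyperelliptic, then $\cH=\cP_k$ with $k\geq9$. It has the divisor $[\cP_{k-6}\sqcup\cH(1,1)]$ by Example \ref{E:hyp}, and Proposition \ref{P:divisor} applies. Propositions \ref{P:principal}, \ref{P:bridge} and \ref{P:six} cover the principal strata, the non-hyperelliptic components with a double zero, and $\cH(6)^\even$.

In each remaining case we construct a divisor $[\cY\sqcup\cH(1,1)]$, so that Proposition \ref{P:divisor} applies. We do this by giving a rigid lower level to attach to $Y\in\cY$ and $X\in\cH(1,1)$. Zeros not otherwise mentioned are placed on $Y$. We will use the differentials
\begin{equation}\label{E:three}
\frac{dz}{z^{p}(1-z)^{p_1}(1-wz)^{p_2}},\qquad p\geq2.
\end{equation}
Their residue at $0$ is a polynomial in $w$ of degree $p-1$ with positive coefficients, so it vanishes for some $w\neq0,1$.

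\head{A simple zero.} Suppose that $\kappa$ contains $1$. The stratum is then connected, and we may assume that $\kappa$ has an entry $a\geq3$. One zero of $X$ will be a true simple zero, and the other will be a node.

If $n\geq3$, let $b$ be a third entry, and use $(z-w)^a(z-1)^bz^{-3}dz$. Its residue at $0$ vanishes when
$$\tbinom a2+ab\,w+\tbinom b2w^2=0,$$
and this equation has a root $w\neq0,1$. Attach $X$ at $0$, and attach $Y$ at $\infty$ by a zero of order $a+b-3$.

If $n=2$, then $a\geq5$. Use \eqref{E:three} with $(p,p_1,p_2)=(3,2,a-3)$ and zero residue at $0$. Attach $X$ at $0$, and attach $Y\in\cH(0,a-5)$ at the other two poles.

\head{Several zeros, all of order at least three.} Let $a,b$ be two entries of $\kappa$. Use two rational components, of types $(a,-3,1-a)$ and $(b,-3,1-b)$. Attach them to $X$ at their first poles, and to $Y$ at marked points of orders $a-3$ and $b-3$. Both have non-zero residues, so the global residue condition holds for exactly one relative scale.

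If $\kappa\neq(g-1,g-1)$, there is no hyperelliptic component. When $\kappa$ is even, turning the prong-matching at a node on $X$ gives both parities, by Lemma \ref{L:parity}(2).

If $\kappa=(g-1,g-1)$, start from the hyperelliptic degeneration of Example \ref{E:hyp}, which has the form just described. The involution of the nodal curve exchanges the two nodes on $X$, and it extends to a smoothing only if their smoothing parameters agree. Turning the prong-matching at one of these nodes changes the sign of one parameter, so the smoothing is no longer hyperelliptic. If $g-1$ is even, turning in addition at one node on $Y$ gives the other parity.

\head{A single zero.} Use \eqref{E:three} with $(p,p_1,p_2)=(2g-6,3,3)$ and zero residue at $0$. Attach $Y\in\cH(2g-8)$ at $0$, and attach $X$ at the other two poles. A hyperelliptic smoothing requires an involution that fixes $0$ and $\infty$ and exchanges the other two poles, so it requires $w=-1$.

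The ratio of the linear to the constant coefficient of the residue polynomial is $3(p-1)/(p+1)$. For $g\geq5$ this differs from $p-1$, so the polynomial has a root other than $-1$. With this root the smoothings are not hyperelliptic, and Lemma \ref{L:parity}(2) gives both parities. For $g=4$, turning the prong-matching of the hyperelliptic degeneration at a node on $X$ gives $\cH(6)^\odd$.

This covers all components. \qed

\section{Proof of Theorem \ref{T:proj}}

In genus two, $\PW(2)$ is a Hassett space, and hence projective \cite[end of Section 3]{CW}, and $\PW(1,1)$ is covered by Theorem \ref{T:two}. By Theorem \ref{T:main} and Lemma \ref{L:component}, it remains to treat $\cH(4)^\hyp$, $\cH(3,1)$ and $\cH(2,2)^\hyp$.

If $\PW$ is homeomorphic to a projective variety, then the closure of a visible locus $S$ of dimension $d$ is a subvariety, by Chow's theorem. So some class $h\in H^2(\PW;\bQ)$ has $h^d\neq0$ on $\overline S$. In each case we find an $S$ for which this fails.

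\begin{lem}\label{L:null}
If $\PW$ contains $[\cH(1,1)]$ and $[\cT_1\sqcup\cT_2]$, then every $h\in H^2(\PW;\bQ)$ vanishes on the closure of $[\cW]$.
\end{lem}

\begin{proof}
Pull $h$ back to $\PP$. It vanishes on the collapsed curves $\{E_1\}\times\BM_{1,1}$, where $\mu$ and $\eta$ vanish and $\lambda$ does not. So $h=a\mu+b\eta$ for some $a,b\in\bQ$.

Fix a torus $(E,\omega)$. Gluing the origin to a variable point $v$ defines a map $E\to\PP$, on which $\eta$ has degree zero and $\mu$ has positive degree. The induced map to $\PW$ is $v\mapsto[(E,\omega,\{0,v\})]$. It is null-homotopic: let a fixed torus in $\cT_1$ grow from size zero as a second component, and then let $E$ shrink to zero. Hence $a=0$.

Finally, $\eta$ has degree zero on $\Gamma$, where the square of the residue trivializes $\cO(-2)$. The closure of $[\cW]$ is the sphere doubly covered by $\Gamma$.
\end{proof}

For $\cH(4)^\hyp=\cP_7$, Example \ref{E:hyp} gives the divisors $[\cH(1,1)]$ and $[\cT_1\sqcup\cT_2]$. Proposition \ref{P:divisor} and Lemma \ref{L:null} show that we may take $S=[\cW]$.

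For $\cH(3,1)$, attach a rational component of type $(3,-3,-2)$ to a generic surface in $\cH(1,1,0)$, at the marked point of order zero and at one of the two simple zeros. The two choices give different points of $\bM$, so the divisor $[\cH(1,1,0)]$ is visible. Its closure contains $[\cH(1,1)]$ as a divisor, and it contains $[\cT_1\sqcup\cT_2]$. So we may again take $S=[\cW]$.

For $\cH(2,2)^\hyp=\cP_8$, take the divisor $S=[\cT_2\sqcup\cT_2]$, which has dimension five. Its lower level consists of two rational components, each joining a marked point of the first torus to one of the second. The two matchings are exchanged by a path in $\cT_2$, so both give points of $\bM$. For generic tori these points are distinct, since the only non-trivial automorphism exchanges the marked points on both tori at once. So $S$ is visible.

Let $L_k$ be the unit circle bundle of the Hodge bundle over $\BM_{1,k}$, with unordered points. There is a map of degree two from $J=(L_2*L_2)/S^1$ onto $\overline S$, where $*$ denotes the join. Since $L_2$ is connected, $L_2*L_2$ has no rational cohomology in degrees one and two. By the Gysin sequence, $H^2(J;\bQ)$ is spanned by the Euler class.

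Forgetting a marked point on each torus shows that this class is pulled back from $(L_1*L_1)/S^1$, which has real dimension six. Its fifth power therefore vanishes. Since $H^{10}(\overline S;\bQ)$ injects into $H^{10}(J;\bQ)$, every $h\in H^2(\overline S;\bQ)$ has $h^5=0$. \qed

\end{document}
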